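\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\holim}{holim}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sfD}{\mathbf D}
\newcommand{\sfK}{\mathbf K}
\newcommand{\ts}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\real}{\mathrm{real}}
\newcommand{\dia}{\mathrm{dia}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\numberwithin{equation}{section}
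\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A direct construction of unbounded realization functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ts$ be a $t$-structure, with heart $\A$, on the base of a strong stable
derivator $\D$. We give a short proof of Virili's theorem on the existence and
full faithfulness of an exact morphism
\[
\real_\ts\colon \sfD_\A\to\D .
\]
A complex is regarded as a diagram on a fixed poset, and it is totalized by one
homotopy colimit followed by one homotopy limit. No filtered categories,
completions or model structures are involved. The proof shows that $\real_\ts$
exists for every $\ts$, and that Virili's conditions for full faithfulness
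already make it an equivalence.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

{\bf Realization functors} compare a triangulated category with the derived
category of the heart of one of its $t$-structures. For bounded complexes they go
back to Beilinson, Bernstein and Deligne~\cite{BBD}, whose construction through
filtered derived categories was axiomatized in~\cite{Bei}. Psaroudakis and
Vit\'oria~\cite{PV} later used them to attach bounded derived equivalences to large
{\bf tilting} and {\bf cotilting} objects. For co/tilting objects of Abelian
categories, unbounded equivalences are obtained by other methods in~\cite{PS}.

\smallskip
Virili~\cite{Vir} extended realization to {\bf unbounded complexes}, working with
derivators. His main theorem \cite[Thm.\,B]{Vir} concerns a $t$-structure $\ts$ on
the base of a strong stable derivator $\D$, whose heart $\A$ has enough injectives
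and satisfies Roos' axiom (Ab.$4^*$)-$k$. It asserts that there is an exact
morphism of prederivators $\real_\ts\colon\sfD_\A\to\D$ restricting to bounded
levels, and that this morphism is fully faithful and preserves products and
coproducts as soon as $\ts$ is
\begin{equation}\tag{V}\label{V}
\text{(co)effa\c cable, non-degenerate, smashing and $k$-cosmashing.}
\end{equation}
The proof treats bounded, half-bounded and unbounded complexes in turn. Each stage
has its own filtered prederivator and its own Beilinson $t$-structure, and the
stages are linked by completions of $\D$ and by model approximations of $\Ch(\A)$.
The purpose of this paper is to prove the theorem without this apparatus.

\bigskip\noindent
{\bf General setting.}
We keep the generality of~\cite{Vir}: $\D\colon\Cat^\op\to\CAT$ is an arbitrary
strong stable derivator, not assumed to come from a model category or an
$\infty$-category. We take for granted only the basic theory of $t$-structures and
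of derivators, as recalled in Section~\ref{sec_prelim}, and we use no result
of~\cite{Vir}. Like Virili, we need the theorem of Saor\'\i n,
\v S\v tov\'\i\v cek and Virili~\cite{SSV} that diagrams in the heart lift uniquely
to coherent diagrams. Since our construction rests on it, we include a short proof.

\bigskip\noindent
{\bf Main results.}
The existence statement needs no hypothesis on $\ts$.

\medskip\noindent
{\bf Theorem A} (Theorem \ref{thm_existence}){\bf .}
{\em Let $\ts$ be a $t$-structure on $\D(\one)$ with heart $\A$. The inclusion of
the heart extends to an exact morphism of prederivators
$\real_\ts\colon\sfD_\A\to\D$, which restricts to bounded levels.}

\medskip
The morphism is given by a formula. Let $Q$ be the poset of cells of the sphere
$S^\infty$, with two cells in each dimension. A complex $X$, padded with zeros, is
a diagram $\Gamma X$ of shape $Q^\op\times Q$ in the heart, and we put
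\begin{align*}
\Tot X&:=\holim_Q\hocolim_{Q^\op}\Gamma X,\\
\real_\ts X&:=\holim_{m}\hocolim_{n}\Tot(\tau^{\leq n}\tau^{\geq -m}X).
\end{align*}
The second line follows~\cite{Vir}; the first replaces the filtered categories.
Totalizing a complex as the homotopy colimit of a diagram is an established idea.
It is carried out with simplicial objects by Lurie \cite[\S1.3.3]{Lur} and, for
derivators, by H\"ormann and Wendt \cite[App.\,B]{SVW}; see also~\cite{Ari} for
complexes as coherent diagrams. The advantage of $Q^\op\times Q$ is that it
handles both directions at once, and that the only computation it requires is the
one for a complex $A\xrightarrow{\id}A$.

\medskip\noindent
{\bf Theorem B} (Theorem \ref{thm_equivalence}){\bf .}
{\em Assume that $\ts$ is (co)effa\c cable, non-degenerate, countably $k$-smashing
and countably $k$-cosmashing for some $k\in\N$, and that $\A$ has enough injectives
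or enough projectives. Then $\real_\ts\colon\sfD_\A\to\D$ is a $t$-exact
equivalence of prederivators.}

\medskip
The conditions on $\ts$ in Theorem B follow from \eqref{V}, and an equivalence is
fully faithful and preserves products and coproducts. Thus Theorems A and B
contain \cite[Thm.\,B]{Vir} and its dual.

Theorem B is an unbounded relative of the recognition criteria
\cite[Prop.\,3.1.16]{BBD} and \cite[Prop.\,1.3.3.7]{Lur}, but it does not use them.
With the telescopes of B\"okstedt and Neeman~\cite{BN}, we show that every object
of $\D(I)$ is built from injectives of the heart. The $K$-injective resolutions
of Spaltenstein~\cite{Spa} then come out of the proof, instead of having to be
constructed beforehand. Since no separate argument for essential surjectivity is
needed, the co/tilting equivalences \cite[Thms.\,C and D]{Vir} follow at once
(Corollary~\ref{cor_tilting}).

\section{Generalities and preliminaries}\label{sec_prelim}

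\subsection{Notation}

\noindent\textbf{$t$-Structures.}
Let $\cD$ be a triangulated category with products and coproducts, and let
$\ts=(\cD^{\leq0},\cD^{\geq0})$ be a $t$-structure with heart $\A$, truncations
$\tau^{\leq n}$, $\tau^{\geq n}$ and cohomology functors $H^n\colon\cD\to\A$. We use
freely the elementary properties in \cite[\S1.3]{BBD}. In particular, each short
exact sequence in $\A$ extends uniquely, and naturally, to a triangle. The class
$\cD^{\leq0}$ is closed under coproducts, $\cD^{\geq0}$ is closed under products,
and (co)products in $\A$ are obtained by applying $H^0$ to those in $\cD$. One
calls $\ts$
\begin{itemize}
\item {\bf non-degenerate} if $\bigcap_n\cD^{\leq n}=0=\bigcap_n\cD^{\geq n}$; the
functors $H^n$ then jointly detect isomorphisms;
\item {\bf (countably) $k$-smashing} if (countable) coproducts of objects of
$\cD^{\geq0}$ lie in $\cD^{\geq-k}$, and {\bf (countably) $k$-cosmashing} if
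(countable) products of objects of $\cD^{\leq0}$ lie in $\cD^{\leq k}$; one omits
$k$ when it is $0$;
\item {\bf effa\c cable} if every $\phi\colon A\to\Sigma^nB$, with $A,B\in\A$ and
$n>0$, satisfies $\phi e=0$ for some epimorphism $e\colon A'\to A$ of $\A$, and
{\bf co-effa\c cable} if every such $\phi$ satisfies $(\Sigma^nm)\phi=0$ for some
monomorphism $m\colon B\to B'$ of $\A$. By {\bf (co)effa\c cable} we mean that at
least one of the two holds.
\end{itemize}

\medskip\noindent\textbf{Telescopes.}
The maps of a sequence $Z_0\to Z_1\to\cdots$ induce an endomorphism $\sh$ of
$\coprod_nZ_n$. A cone of $1-\sh$ is a {\bf Milnor colimit} of the sequence.
Dually, a {\bf Milnor limit} of a tower $\cdots\to Z_1\to Z_0$ is a fiber of the
endomorphism $1-\sh$ of $\prod_nZ_n$.

\medskip\noindent\textbf{Complexes.}
For an Abelian category $\A$, we write $\Ch(\A)$, $\sfK(\A)$ and $\sfD(\A)$ for its
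category of complexes, homotopy category and derived category. The shift is
$X[1]$, smart truncations are denoted by $\tau$ and naive ones by $\sigma$. A
{\bf disk} is a complex $A\xrightarrow{\id}A$ placed in two consecutive degrees.

\subsection{Derivators}

Our reference is~\cite{Gro}. As there, morphisms of prederivators are
pseudonatural transformations; such a morphism is an equivalence when all its
components are. Fix a strong stable derivator $\D\colon\Cat^\op\to\CAT$. For
$\sX\in\D(I)$, we write $\sX_i$ for its value at $i\in I$ and $\dia\,\sX$ for its
underlying diagram. We need the following standard facts. The first three are
in~\cite{Gro}, and the last is \cite[Prop.\,A.5]{KN} and its dual.
\begin{enumerate}
\item[(F1)] Each $\D(I)$ is triangulated and has products and coproducts.
Isomorphisms are detected pointwise. The restrictions $u^*$ and the homotopy Kan
extensions $u_!$, $u_*$ are triangulated functors.
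\item[(F2)] Each $\D^J:=\D(J\times-)$ is a strong stable derivator. For
$u\colon J\to K$, the functors $u_!\dashv u^*\dashv u_*$ form adjoint morphisms
between $\D^J$ and $\D^K$. In particular, homotopy (co)limits in one variable
commute with evaluation in another.
\item[(F3)] For $i\in I$ and $W\in\D(\one)$, the underlying diagrams of $i_!W$ and
$i_*W$ are $j\mapsto\coprod_{I(i,j)}W$ and $j\mapsto\prod_{I(j,i)}W$, with the
usual units and counits.
\item[(F4)] A homotopy colimit over $\N$ is a Milnor colimit of the underlying
sequence, and a homotopy limit over $\N^\op$ is a Milnor limit of the underlying
tower.
\end{enumerate}

An Abelian category $\A$ gives prederivators $y(\A)$, $\Ch_\A$ and $\sfD_\A$, whose
values at $I$ are $\A^I$, $\Ch(\A^I)$ and $\sfD(\A^I)$. A morphism $\sfD_\A\to\D$ is
{\bf exact} if its components are triangulated functors. It {\bf restricts to
bounded levels} if it sends $\sfD^b(\A^I)$ to objects of $\D(I)$ that are bounded
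for the $t$-structure of Proposition~\ref{prop_lift} below.

\begin{rmk}
We do not require in advance that $\sfD(\A^I)$ have small hom-sets, as no argument
depends on this. Smallness is known for a bicomplete $\A$ with enough injectives
satisfying (Ab.$4^*$)-$k$ (see \cite[Thm.\,6.4]{CNPS} and \cite{HPSV}), which is why
these assumptions appear in the existence part of \cite[Thm.\,B]{Vir}. In the
situation of Theorem~B, it is a consequence of the theorem.
\end{rmk}

\subsection{Diagrams in the heart}

The next statement is \cite[Thm.\,A]{SSV}. The first half of the proof given here
adapts the usual cell-attaching construction of truncations, for which
see~\cite{AJS}.

\begin{prop}\label{prop_lift}
Let $\ts$ be a $t$-structure on $\cD:=\D(\one)$ with heart $\A$, and let
$I\in\Cat$. The classes $\D(I)^{\leq0}$ and $\D(I)^{\geq0}$ of objects lying
pointwise in $\cD^{\leq0}$ and in $\cD^{\geq0}$ form a $t$-structure $\ts_I$ on
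$\D(I)$, and $\dia$ is an equivalence from its heart to $\A^I$.
\end{prop}
\begin{proof}
For $\sX\in\D(I)$, the maps $\tau^{\leq0}\sX_i\to\sX_i$ give, by adjunction, a map
\[
\varepsilon\colon U\sX:=\coprod_{i\in I}i_!(\tau^{\leq0}\sX_i)\longrightarrow\sX ,
\]
and $\tau^{\leq0}\sX_i\to\sX_i$ factors through $\varepsilon_i$. The object $U\sX$
lies in $\D(I)^{\leq0}$ by (F3), and it has no non-zero maps to $\D(I)^{\geq1}$ by
adjunction. Put $\sX^0:=\sX$, let $\sX^{n+1}$ be a cone of $U\sX^n\to\sX^n$, and
let $\sX^\infty$ be a Milnor colimit of the $\sX^n$.

Fix $i$ and put $V:=\tau^{\geq1}\sX_i$. The map $f_n\colon\sX^n_i\to\sX^{n+1}_i$ has
fiber in $\cD^{\leq0}$, so it is inverted by $\tau^{\geq1}$. We thus have truncation
maps $p_n\colon\sX^n_i\to V$ with $p_{n+1}f_n=p_n$. As $f_n$ vanishes on
$\tau^{\leq0}\sX^n_i$, we can write $f_n=s_np_n$, and then $p_{n+1}s_n=\id_V$ by the
universal property of $p_n$. So, from $n=1$ on, the sequence $(\sX^n_i)_n$ is the
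direct sum of the constant sequence $V$ and a sequence with zero maps. It follows
that $\sX_i\to\sX^\infty_i$ is isomorphic to $p_0\colon\sX_i\to V$.

Therefore $\sX^\infty\in\D(I)^{\geq1}$, and the fiber of $\sX\to\sX^\infty$ lies in
$\D(I)^{\leq0}$. Any map from $\sX$ to an object of $\D(I)^{\geq1}$ extends
successively to all the $\sX^n$, hence to $\sX^\infty$. If $\sX\in\D(I)^{\leq0}$,
then $\sX^\infty=0$ and the map vanishes. Closure under the appropriate shifts is
clear, so $\ts_I$ is a $t$-structure.

The evaluations are $t$-exact, so $\dia$ is an exact functor from the heart to
$\A^I$. Call an object of the heart \emph{free} if it has the form
$L=H^0(\coprod_ii_!A_i)$ with $A_i\in\A$. By (F3), $\dia\,L$ is the free diagram
$j\mapsto\coprod_{i\to j}A_i$ in $\A^I$. For $\sY$ in the heart, both the maps
$L\to\sY$ and the maps $\dia\,L\to\dia\,\sY$ correspond to families
$(A_i\to\sY_i)_i$, so $\dia$ is bijective on maps out of $L$. Taking $A_i=\sY_i$
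gives a pointwise epimorphism $L\to\sY$. Hence every object of the heart is the
cokernel of a map between free objects, and $\dia$ is fully faithful. Likewise,
every object of $\A^I$ is the cokernel of a map between free diagrams, so $\dia$ is
essentially surjective.
\end{proof}

The inverse equivalences form a morphism of prederivators $y(\A)\to\D$, the
{\bf inclusion of the heart}. We use it to regard $\A^I$ as a subcategory of
$\D(I)$.

\section{The unbounded realization functor}\label{sec_real}

This section proves Theorem A. We first totalize complexes, and then use smart
truncations to make the result vanish on all acyclic complexes.

\medskip\noindent
{\bf Setting for Section \ref{sec_real}.}
The derivator $\D$ is strong and stable, and $\ts$ is any $t$-structure on
$\D(\one)$, with heart $\A$.

\begin{defn}
A {\bf $\delta$-functor} from an Abelian to a triangulated category is an additive
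functor $T$ together with maps $\delta\colon TZ\to\Sigma TX$, natural in the short
exact sequence $0\to X\to Y\to Z\to0$, such that
$TX\to TY\to TZ\xrightarrow{\delta}\Sigma TX$ is a triangle. A
{\bf $\delta$-morphism} is a morphism of prederivators $\Ch_\A\to\D$ whose
components are $\delta$-functors.
\end{defn}

The inclusion of a heart is a $\delta$-functor. A $\delta$-functor remains one when
it is preceded by an exact functor or followed by a triangulated functor.

\subsection{Totalization of complexes}

Let $Q=\{0,0',1,1',2,2',\dots\}$ be the poset in which $n$ and $n'$ are
incomparable, and both lie below $m$ and $m'$ whenever $n<m$. The poset
$Q^\op\times Q$ contains the chain
\[
\cdots\to(2,0)\to(1,0)\to(0,0)\to(0,1)\to(0,2)\to\cdots .
\]
Given $X\in\Ch(\A^I)$, define $\Gamma X\colon Q^\op\times Q\to\A^I$ by placing $X$
and its differentials along this chain, with $X^0$ at $(0,0)$. All other objects
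and all other non-identity arrows are sent to zero. This is a functor, because
$d^2=0$ and no displayed arrow is a composite of two non-identity arrows.

Clearly $\Gamma$ is exact and natural in $I$. Viewing $\Gamma X$ in
$\D(Q^\op\times Q\times I)$, we obtain from (F1) and (F2) a $\delta$-morphism
\[
\Tot:=\holim_Q\circ\hocolim_{Q^\op}\circ\,\Gamma\colon\Ch_\A\longrightarrow\D .
\]

\begin{lem}\label{lem_tot}
The morphism $\Tot$ has the following properties:
\begin{enumerate}
\item on complexes concentrated in degree $0$, it is isomorphic to the inclusion
of the heart;
\item it vanishes on bounded acyclic complexes;
\item it sends complexes concentrated in a finite interval $[a,b]$ to
$\D(I)^{\geq a}\cap\D(I)^{\leq b}$.
\end{enumerate}
\end{lem}
\begin{proof}
We work in the derivator $\D^I$. For $A\in\A^I$ and $x\in Q$, let $A_{\leq x}$ be
the diagram on $Q$ that is constant with value $A$ on $\{y:y\leq x\}$ and zero
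elsewhere. By (F3), the unit $A_{\leq x}\to x_*A$ is invertible. Since
$\holim_Q\circ\,x_*\cong\id$, the projection
\begin{equation}\label{eq_proj}
\holim_QA_{\leq x}\longrightarrow(A_{\leq x})_y=A
\end{equation}
is invertible for $y=x$, and hence for every $y\leq x$.

If $X$ is concentrated in degrees $\geq0$, then $\Gamma X$ vanishes outside
$\{0\}\times Q$. As $0$ is a maximal element of $Q^\op$, (F3) shows that the counit
$0_!0^*\Gamma X\to\Gamma X$ is invertible. Thus
$\Tot X\cong\holim_Q0^*\Gamma X$.

(1) For $X=A$ in degree $0$ we have $0^*\Gamma X=A_{\leq0}$, so $\Tot A\cong A$ by
\eqref{eq_proj}. This isomorphism is made of units and counits, so by (F2) it is an
isomorphism of morphisms of prederivators.

(2) Let $X$ be the disk on $A$ in degrees $n$ and $n+1$, with $n\geq0$. The elements
of $Q$ that are $\leq n+1$ but not $\leq n'$ are exactly $n$ and $n+1$. So there is
a short exact sequence
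\[
0\to0^*\Gamma X\to A_{\leq n+1}\to A_{\leq n'}\to0 .
\]
The epimorphism is the identity at $n'$, so $\holim_Q$ inverts it by
\eqref{eq_proj}. Hence $\Tot X=0$.

Any other disk $X$ is concentrated in degrees $\leq0$, so $\Gamma X$ vanishes
outside $Q^\op\times\{0\}$. Its restriction to $Q^\op\times\{0\}$ has zero homotopy
colimit, by the dual of the computation just made. Thus
$\hocolim_{Q^\op}\Gamma X$ is pointwise zero, and again $\Tot X=0$.

Finally, the subcomplexes $\tau^{\leq n}X$ of a bounded acyclic complex $X$ form a
finite filtration whose factors are isomorphic to disks.

(3) The disk on $A$ in degrees $n$ and $n+1$ has the subcomplex $A[-n-1]$, with
quotient $A[-n]$. By (1) and (2), it follows that $\Tot(A[-n])\cong\Sigma^{-n}A$ for
all $n\in\Z$. Now filter by naive truncations.
\end{proof}

\subsection{Smart truncations}

Smart truncations are not exact functors. However, the defect is concentrated in a
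single degree, and so it disappears in the homotopy (co)limit.

For $X\in\Ch(\A^I)$, consider the sequence
$\tau^{\leq\bullet}X:=(\tau^{\leq n}X)_{n\in\N}$ in $\Ch(\A^{\N\times I})$ and the
tower $\tau^{\geq-\bullet}X:=(\tau^{\geq-m}X)_{m\in\N}$ in
$\Ch(\A^{\N^\op\times I})$.

\begin{lem}\label{lem_trunc}
If $T$ is a $\delta$-morphism, then so are
\[
T^{\rightarrow}\colon X\mapsto\hocolim_\N T(\tau^{\leq\bullet}X)
\quad\text{and}\quad
T^{\leftarrow}\colon X\mapsto\holim_{\N^\op}T(\tau^{\geq-\bullet}X).
\]
On complexes concentrated in degree $0$, both are isomorphic to $T$.
\end{lem}
\begin{proof}
By duality it is enough to treat $T^\rightarrow$, which is a morphism of
prederivators by (F2). Consider the $\delta$-functor
\[
S:=\hocolim_\N\circ\,T\colon\Ch(\A^{\N\times I})\to\D(I).
\]
A short exact sequence $0\to X\to Y\to Z\to0$ gives, functorially, two short exact
sequences
\[
0\to\tau^{\leq\bullet}X\to\tau^{\leq\bullet}Y\to Z'\to0,
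\qquad
0\to Z'\to\tau^{\leq\bullet}Z\to C\to0,
\]
where each complex $C_n$ is concentrated in degree $n$. The maps $C_n\to C_{n+1}$
are therefore zero. The underlying sequence of $TC$ is $(TC_n)_n$, so $SC=0$ by
(F4). Hence $SZ'\to T^\rightarrow Z$ is invertible, and the first sequence provides
the required natural triangle.

If $X$ is concentrated in degree $0$, then $\tau^{\leq\bullet}X$ is constant. So
$T(\tau^{\leq\bullet}X)$ is the constant diagram on $TX$. This diagram is $0_!TX$,
and its homotopy colimit is $TX$.
\end{proof}

\subsection{Passing to the derived category}

\begin{thm}\label{thm_existence}
The $\delta$-morphism $R:=(\Tot^{\rightarrow})^{\leftarrow}$ induces an exact
morphism of prederivators $\real_\ts\colon\sfD_\A\to\D$. This morphism extends the
inclusion of the heart and restricts to bounded levels.
\end{thm}
\begin{proof}
By (F2), $RX$ is obtained by applying $\holim_{\N^\op}\hocolim_\N$ to a coherent
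diagram with values $\Tot(\tau^{\leq n}\tau^{\geq-m}X)$. If $X$ is acyclic, these
values vanish by Lemma~\ref{lem_tot}(2), and so $RX=0$.

For a map of complexes $f\colon X\to Y$, let $\delta_f$ be the connecting map that
$R$ assigns to the mapping cone sequence
\[
0\to Y\xrightarrow{\ i\ }C(f)\xrightarrow{\ p\ }X[1]\to0 .
\]
As $C(\id_X)$ is acyclic, $\phi_X:=-\delta_{\id_X}\colon R(X[1])\to\Sigma RX$ is a
natural isomorphism. The sequence for $\id_X$ maps to the sequence for $f$, by $f$
on the left and the identity on the right, so $\delta_f=-\Sigma(Rf)\circ\phi_X$.
Rotating the triangle $(Ri,Rp,\delta_f)$ thus gives a triangle
\[
RX\xrightarrow{\ Rf\ }RY\xrightarrow{\ Ri\ }RC(f)
\xrightarrow{\ \phi_X\circ Rp\ }\Sigma RX .
\]
Consequently, $R$ inverts quasi-isomorphisms, and the induced functors
$\sfD(\A^I)\to\D(I)$ are triangulated. Natural transformations descend uniquely
along a localization, so these functors form a morphism of prederivators
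$\real_\ts$.

By Lemmas \ref{lem_tot}(1) and \ref{lem_trunc}, $\real_\ts$ extends the inclusion of
the heart. Being exact, it therefore sends a complex with cohomology in a finite
interval $[a,b]$ to $\D(I)^{\geq a}\cap\D(I)^{\leq b}$.
\end{proof}

\begin{cor}\label{cor_texact}
If $\ts$ is countably $k$-smashing and countably $k$-cosmashing, then every
component of $\real_\ts$ is $t$-exact.
\end{cor}
\begin{proof}
Both hypotheses pass to $\ts_I$, since evaluations preserve products and
coproducts. Let $X$ be concentrated in degrees $\leq0$. By Lemma~\ref{lem_tot}(3)
and (F4), $\real_\ts X$ is a Milnor limit of Milnor colimits of objects of
$\D(I)^{\leq0}$. So it lies in $\D(I)^{\leq k+1}$. After a shift, this bound shows
that $\real_\ts(\tau^{\leq-k-1}X)\in\D(I)^{\leq0}$. The bounded complex
$\tau^{\geq-k}X$ is also sent to $\D(I)^{\leq0}$, and hence so is $X$.

If $X$ is concentrated in degrees $\geq0$, we get in the same way
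$\real_\ts X\in\D(I)^{\geq-k-1}$, and we conclude using $\tau^{\geq k+1}X$ and
$\tau^{\leq k}X$.
\end{proof}

\section{When the realization functor is an equivalence}\label{sec_equiv}

This section proves Theorem B. Derivators play no role until the last subsection.

\medskip\noindent
{\bf Setting for Subsections \ref{subs_inj} and \ref{subs_rec}.}
The triangulated category $\cD$ has products and coproducts. It carries a
$t$-structure that is (co)effa\c cable, non-degenerate, countably $k$-smashing and
countably $k$-cosmashing, and whose heart $\B$ has enough injectives. An
\emph{injective} is an injective object of $\B$.

\subsection{Injective objects of the heart}\label{subs_inj}

\begin{lem}\label{lem_null}
Let $Z_n\in\cD$, for $n\in\N$, satisfy $H^jZ_n=0$ whenever $|j|<n$. For any tower
$\cdots\to Z_1\to Z_0$, the map $1-\sh$ is an automorphism of $\prod_nZ_n$. For any
sequence $Z_0\to Z_1\to\cdots$, it is an automorphism of $\coprod_nZ_n$.
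\end{lem}
\begin{proof}
Fix $j\in\Z$ and $N>|j|+k$. For $n\geq N$ we have $\tau^{\leq0}Z_n\in\cD^{\leq-N}$
and $\tau^{\geq1}Z_n\in\cD^{\geq N}$. So $\prod_{n\geq N}Z_n$ is an extension of
objects of $\cD^{\leq-N+k}$ and $\cD^{\geq N}$, and its $H^j$ vanishes. Thus $H^j$
inverts the inclusion of the summand $\prod_{n<N}Z_n$ in $\prod_nZ_n$. The map $\sh$
restricts to a nilpotent endomorphism of this summand, so $H^j(1-\sh)$ is
invertible. By non-degeneracy, so is $1-\sh$. The second statement is proved
dually.
\end{proof}

\begin{lem}\label{lem_inj}
For every injective $E$ and every $Z\in\cD$, the map
\[
H^0\colon\cD(Z,E)\longrightarrow\B(H^0Z,E)
\]
is bijective. A product of injectives in $\B$ is also their product in $\cD$.
\end{lem}
\begin{proof}
We first show that any $\phi\colon A\to\Sigma^nE$, with $A\in\B$ and $n>0$, is zero.
In the co-effa\c cable case, this holds because monomorphisms out of $E$ split. In
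the effa\c cable case, choose an exact sequence $0\to K\to A'\to A\to0$ such that
$\phi$ vanishes on $A'$. Then $\phi=\Sigma\psi\circ\delta$, where
$\delta\colon A\to\Sigma K$ is the connecting map and $\psi\colon K\to\Sigma^{n-1}E$.
If $n=1$, then $\psi$ extends to $A'$, so $\phi=0$. If $n>1$, then $\psi=0$ by
induction.

Next, let $Z\in\cD^{\geq1}$ and put $Z_n:=\tau^{\geq n+1}Z$. The fiber of
$Z_n\to Z_{n+1}$ is $\Sigma^{-n-1}H^{n+1}Z$, which has no non-zero maps to $E$. So a
map $Z=Z_0\to E$ extends successively to all the $Z_n$. This gives
$g\colon\coprod_nZ_n\to E$ with $g(1-\sh)=0$, and $g=0$ by Lemma~\ref{lem_null}.
Thus $\cD(\cD^{\geq1},E)=0$. For arbitrary $Z$, the truncation triangles now yield
\[
\cD(Z,E)\cong\cD(\tau^{\geq0}Z,E)\cong\B(H^0Z,E).
\]

Finally, the product $E$ in $\B$ of injectives $E_\alpha$ is injective. Hence
$\cD(Z,E)\cong\prod_\alpha\B(H^0Z,E_\alpha)\cong\prod_\alpha\cD(Z,E_\alpha)$ for all
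$Z\in\cD$.
\end{proof}

\begin{lem}\label{lem_devissage}
Let $\cE\subseteq\cD$ be a strictly full triangulated subcategory that contains the
injectives and is closed under countable products. Then $\cE=\cD$.
\end{lem}
\begin{proof}
Let $\cW$ be the class of maps whose cone lies in $\cE$. It is closed under
countable products and, by the octahedral axiom, it has the two-out-of-three
property.

Given $W\in\cD$ and $j\in\Z$, embed $H^jW$ in an injective $E$. By
Lemma~\ref{lem_inj}, the embedding is induced by a map $W\to\Sigma^{-j}E$. Let $W'$
be its fiber. Then $W'\to W$ lies in $\cW$, $H^jW'=0$, and $H^iW'\cong H^iW$ for
$i<j$. Performing this step for $j=-n,\dots,n$, in this order, we kill the
cohomology in all of these degrees.

Starting from any $Z_0=Z$, we thus obtain a tower $\cdots\to Z_1\to Z_0$ of maps in
$\cW$, with $H^jZ_n=0$ for $|j|<n$. The composites $Z_n\to Z$ form a map to the
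constant tower. Their product $\prod_nZ_n\to\prod_nZ$ lies in $\cW$ and commutes
with $1-\sh$. On the source, $1-\sh$ is invertible by Lemma~\ref{lem_null}. So the
endomorphism $1-\sh$ of $\prod_nZ$ lies in $\cW$. It is a split epimorphism whose
kernel is the diagonal copy of $Z$, and therefore $Z\in\cE$.
\end{proof}

\subsection{Recognizing the derived category}\label{subs_rec}

\begin{prop}\label{prop_rec}
Let $F\colon\sfD(\B)\to\cD$ be a $t$-exact triangulated functor whose restriction
to $\B$ is isomorphic to the inclusion. Then $F$ is an equivalence.
\end{prop}
\begin{proof}
Being $t$-exact, $F$ commutes with truncations, so there are natural isomorphisms
$H^jF\cong H^j$. We also write $F$ for the induced functor on $\sfK(\B)$, a category
in which products are computed termwise.

\smallskip\noindent
$\bullet$ {\bf $F$ preserves countable products of complexes of injectives.}
For a countable family $(Y_\alpha)$ of such complexes, consider the comparison map
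\[
\theta\colon F\Big(\prod_\alpha Y_\alpha\Big)\longrightarrow\prod_\alpha FY_\alpha .
\]
The triangles $\sigma^{\geq a}Y_\alpha\to Y_\alpha\to\sigma^{<a}Y_\alpha\to$ of
$\sfK(\B)$ give a morphism of triangles whose components are the comparison maps of
the three families. If all the $Y_\alpha$ are concentrated in the same degree, then
$\theta$ is invertible by Lemma~\ref{lem_inj}. By induction, the same holds if they
are all concentrated in the same finite interval.

In general, fix $j\in\Z$ and $N>|j|+k$. For the family $(\sigma^{>N}Y_\alpha)$, the
source and target of $\theta$ lie in $\cD^{\geq N+1}$. For the family
$(\sigma^{<-N}Y_\alpha)$, they lie in $\cD^{\leq-N-1+k}$. So $H^j\theta$ does not
change, up to isomorphism, when each $Y_\alpha$ is replaced by
$\sigma^{\leq N}\sigma^{\geq-N}Y_\alpha$. Hence $H^j\theta$ is invertible for all
$j$, and so is $\theta$.

\smallskip\noindent
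$\bullet$ {\bf A full subcategory of $\sfK(\B)$ equivalent to $\cD$.}
Let $\cK\subseteq\sfK(\B)$ consist of the complexes of injectives $Y$ such that
\begin{equation}\label{eq_good}
F\colon\sfK(\B)(X,Y)\longrightarrow\cD(FX,FY)
\end{equation}
is bijective for every complex $X$. If $Y$ is an injective placed in degree $0$,
then $H^0$ identifies both sides with $\B(H^0X,Y)$: the left side by injectivity,
and the right side by Lemma~\ref{lem_inj}. So $\cK$ contains the injectives. It is
closed under shifts, under cones by the five lemma, and under countable products
by the previous step.

By definition, $F$ is fully faithful on $\cK$. The essential image of $\cK$ is
therefore a triangulated subcategory of $\cD$, and it satisfies the hypotheses of
Lemma~\ref{lem_devissage}. Thus $F\colon\cK\to\cD$ is an equivalence.

\smallskip\noindent
$\bullet$ {\bf The functor $\cK\to\sfD(\B)$ is an equivalence.}
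By \eqref{eq_good}, an object of $\cK$ receives no non-zero maps in $\sfK(\B)$ from
acyclic complexes. So $\cK\to\sfD(\B)$ is fully faithful. Given any complex $X$,
choose $Y\in\cK$ and an isomorphism $FX\to FY$. By \eqref{eq_good}, this isomorphism
is $Ff$ for some $f\colon X\to Y$, and $f$ is a quasi-isomorphism because
$H^jF\cong H^j$. So $\cK\to\sfD(\B)$ is essentially surjective.

\smallskip
The last two steps show that $F\colon\sfD(\B)\to\cD$ is an equivalence.
\end{proof}

\subsection{Back to derivators}

\begin{thm}\label{thm_equivalence}
Let $\D$ be a strong stable derivator, and let $\ts$ be a $t$-structure on
$\D(\one)$ with heart $\A$. Assume that:
\begin{enumerate}
\item $\ts$ is (co)effa\c cable and non-degenerate;
\item $\ts$ is countably $k$-smashing and countably $k$-cosmashing for some
$k\in\N$;
\item $\A$ has enough injectives or enough projectives.
\end{enumerate}
Then $\real_\ts\colon\sfD_\A\to\D$ is a $t$-exact equivalence. In particular, it is
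fully faithful, it preserves products and coproducts, and it restricts to
equivalences between the bounded, the left-bounded and the right-bounded parts.
\end{thm}
\begin{proof}
Suppose that $\A$ has enough injectives, and let $I\in\Cat$. By
Corollary~\ref{cor_texact} and Proposition~\ref{prop_rec}, it is enough to check
that $\ts_I$ inherits the hypotheses. Non-degeneracy and (2) are verified pointwise.

Given $X\in\A^I$, choose monomorphisms $X_i\to E_i$ into injectives of $\A$, and put
$\mathscr E:=\prod_ii_*E_i\in\D(I)$. By (F3), the values of $\mathscr E$ are products
in $\D(\one)$ of injectives. So $\mathscr E\in\A^I$, by Lemma~\ref{lem_inj}. The map
$X\to\mathscr E$ given by adjunction is a pointwise monomorphism. For $Y\in\A^I$, we
have
\[
\D(I)(Y,\Sigma^n\mathscr E)\cong\prod_{i\in I}\D(\one)(Y_i,\Sigma^nE_i).
\]
This is an exact functor of $Y$ for $n=0$, and it vanishes for $n>0$ by
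Lemma~\ref{lem_inj}. Hence $\A^I$ has enough injectives and $\ts_I$ is
co-effa\c cable, as required.

Conditions (1) and (2) are self-dual, and so are the conditions on $F$ in
Proposition~\ref{prop_rec}. So, when $\A$ has enough projectives, the dual argument
applies to the same morphism $\real_\ts$.
\end{proof}

\section{Applications to co/tilting objects}

For a set $\mathbf T$ of objects of $\cD:=\D(\one)$, let $\mathbf T^{\perp_{>0}}$
be the class of those $Y$ with $\cD(T,\Sigma^iY)=0$ for all $T\in\mathbf T$ and
$i>0$. Define $\mathbf T^{\perp_{<0}}$ likewise. The set $\mathbf T$ is
{\bf tilting} if $(\mathbf T^{\perp_{>0}},\mathbf T^{\perp_{<0}})$ is a
$t$-structure whose heart contains all coproducts of objects of $\mathbf T$. It is
{\bf classical} if, in addition, its objects are compact. {\bf Cotilting} sets are
the dual notion. Two $t$-structures have {\bf finite distance} if their aisles
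satisfy $\cD_1^{\leq-n}\subseteq\cD_2^{\leq0}\subseteq\cD_1^{\leq n}$ for some
$n\in\N$.

\begin{cor}\label{cor_tilting}
Let $\ts$ be the $t$-structure of a tilting (resp., cotilting) set in $\D(\one)$,
with heart $\A$. Assume that $\ts$ has finite distance from a countably
$h$-smashing (resp., countably $h$-cosmashing) $t$-structure $\ts_1$, for some
$h\in\N$. Then $\real_\ts\colon\sfD_\A\to\D$ is a $t$-exact equivalence.
\end{cor}
\begin{proof}
We verify the hypotheses of Theorem~\ref{thm_equivalence} for a tilting set
$\mathbf T$; the other case is dual. The aisle $\mathbf T^{\perp_{>0}}$ is closed
under products, so $\ts$ is cosmashing. Taking orthogonals in the definition of
finite distance gives $\cD_1^{\geq n}\subseteq\cD^{\geq0}\subseteq\cD_1^{\geq-n}$, so
$\ts$ is countably $(2n+h)$-smashing.

An object of $\bigcap_m\cD^{\leq m}$ or of $\bigcap_m\cD^{\geq m}$ receives no
non-zero maps from shifts of objects of $\mathbf T$. It therefore lies in
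$\cD^{\leq0}\cap\cD^{\geq1}=0$, and $\ts$ is non-degenerate.

For $A\in\A$, let $P\to A$ be the sum of all the maps from objects of $\mathbf T$ to
$A$. Then $P\in\A$, and the long exact sequences of the functors $\cD(T,-)$ show
that the fiber lies in $\mathbf T^{\perp_{>0}}$. So $P\to A$ is an epimorphism in
$\A$. Since $\cD(P,\Sigma^iB)=0$ for all $B\in\A$ and $i>0$, the object $P$ is
projective and $\ts$ is effa\c cable.
\end{proof}

The $t$-structure of a classical tilting set is cosmashing and, by compactness,
smashing. Taking it as $\ts_1$, we recover \cite[Thms.\,C and D]{Vir}.

\end{document}
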